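\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[british]{babel}
\usepackage{hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fct}[thm]{Fact}
\newtheorem{qu}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\fC}{\mathfrak C}
\newcommand{\bR}{\mathbf R}
\newcommand{\restr}{\mathord{\upharpoonright}}
\newcommand{\Er}{\mathrel{E}}
\newcommand{\fin}{\leavevmode\unskip\penalty9999 \hbox{}\nobreak\hfill\quad\hbox{$\lozenge$}}

\begin{document}

\title{A short proof of type-definability for smooth weakly orbital strong types}
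\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Rzepecki's theorem that, in a countable theory, a strong type which is weakly orbital by type-definable is smooth exactly when it is type-definable. This includes a new proof of the theorem of Krupi\'nski, Pillay and Rzepecki on which the original argument depends. A Baire category argument in a minimal flow replaces the construction of a compact group covering the Lascar group.
\end{abstract}

\maketitle
\markboth{\scriptsize SMOOTH WEAKLY ORBITAL STRONG TYPES}{\scriptsize SMOOTH WEAKLY ORBITAL STRONG TYPES}

\section{Introduction}

A strong type is a bounded invariant equivalence relation which refines equality of types over $\emptyset$. If it is type-definable, its classes form a compact Hausdorff space. Otherwise the topology may carry no information, and it was proposed in \cite{CLPZ01} and \cite{KPS13} to study the quotient by means of descriptive set theory. The first question is then whether a strong type which is not type-definable can be smooth, that is, whether its classes can be labelled by real numbers in a Borel way.

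For the Lascar strong type, Kaplan, Miller and Simon \cite{KMS14} showed that it cannot. Their method was extended to orbital $F_\sigma$ relations in \cite{KM14} and \cite{KR16}. Krupi\'nski, Pillay and Rzepecki then settled the case of all relations on one complete type.

\begin{fct}[\cite{KPR18}]
\label{fct:KPR}
In a countable theory, a strong type on the set of realisations of a complete type over $\emptyset$, in countably many variables, is smooth if and only if it is type-definable.\fin
\end{fct}

On larger domains some additional hypothesis is necessary \cite[Example 4.4]{KR16}. Rzepecki found one which covers both Fact~\ref{fct:KPR} and all orbital relations (see Definition~\ref{dfn:worb}). His theorem \cite[Corollary 4.10]{Rz18a} is the subject of this paper.

\begin{mainthm}[Short form of Corollary~\ref{cor:main}]
Let the theory be countable, and let $E$ be a strong type on a $\emptyset$-type-definable set $X$ of countable tuples. If $E$ is weakly orbital by type-definable, then smoothness and type-definability of $E$ are equivalent.\fin
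\end{mainthm}

The proof in \cite{Rz18a} is a reduction to Fact~\ref{fct:KPR}, which contains most of the difficulty. To prove that fact, the authors of \cite{KPR18} equip an Ellis group with the $\tau$-topology, pass to a compact Hausdorff quotient, and show that the Lascar group $\Gal(T)$ is a topological quotient of the result. They then transfer a separating family to this compact group and apply a theorem of Miller \cite{Mi77}. The later proof in \cite{KR20}, axiomatised in \cite{Rz18b}, refines the construction so that the compact group is Polish, and again finishes with Miller's theorem.

We prove the Main Theorem, and with it Fact~\ref{fct:KPR}, without any of these steps. No topological group appears in the proof, not even $\Gal(T)$, and we quote only the textbook facts listed in Section~\ref{sec:prelim}.

The idea is as follows. Let $H$ be the stabiliser of a class $\alpha$. The semigroup $\beta H$ of ultrafilters on $H$ acts on $X/E$ by injections, and $\alpha$ is type-definable as soon as all of $\beta H$ fixes it. Every ultrafilter sends exactly one class to $\alpha$. If $E$ is smooth, this is the same class $\xi$ for comeagrely many ultrafilters in a minimal subflow. Given $s\in\beta H$, we can therefore find $u$ and $v$ such that $u$, $v$ and $usv$ all send $\xi$ to $\alpha$. Cancelling $u$ gives $s\alpha=\xi$. So $s\alpha$ does not depend on $s$, and must be $\alpha$.

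Several ingredients have earlier sources. Using a zero-one law to find a comeagre class, and then intersecting it with a translate, is the classical way to prove results like Miller's. The action of $\beta H$ on $X/E$ is a rudimentary form of the homomorphism from an Ellis semigroup onto $\Gal(T)$ in \cite{KPR18}, which follows \cite{KP17}. Our passage from the classes to the whole relation (Theorem~\ref{thm:global}) is a condensed version of the argument with maximal witnesses in \cite[Theorem 4.8]{Rz18a}. The new point is that the category argument can be run in the minimal flow itself. We do this in Section~\ref{sec:abstract}, and apply it to strong types in Section~\ref{sec:aut}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Model theory}
We work in a monster model $\fC$ of a complete theory $T$. A \emph{model} is a small elementary submodel of $\fC$. \emph{Type-definable} means type-definable over some small set, and \emph{invariant} means $\Aut(\fC)$-invariant. An equivalence relation is \emph{bounded} if it has a small number of classes. We write $\equiv$ for equality of types over $\emptyset$.

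Throughout, $X$ is a $\emptyset$-type-definable set, $E$ is a bounded invariant equivalence relation on $X$, and $M$ is a fixed model, enumerated by a tuple $m$. By $X_A$ we mean the space of complete types over $A$ which contain the partial type defining $X$. We allow $A=\fC$.

\begin{fct}[see e.g.\ \cite{TZ12,CLPZ01}]
\label{fct:basic}\leavevmode
\begin{enumerate}
\item\label{it:model} Two elements of $X$ with the same type over some model are $E$-equivalent.
\item\label{it:closure} For a small set $A$, the sets type-definable over $A$ are closed under projections and arbitrary intersections.
\item\label{it:params} A type-definable, $\Aut(\fC/A)$-invariant set is type-definable over $A$.\fin
\end{enumerate}
\end{fct}

By \eqref{it:model}, if $N$ is a model, all realisations of a type $p\in X_N$ lie in one $E$-class, which we denote by $[p]$. For $p\in X_\fC$ we put $[p]=[p\restr_N]$. This does not depend on $N$, as any two models are contained in a third.

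By \eqref{it:model} and \eqref{it:params}, a type-definable union $Y$ of $E$-classes is type-definable over $M$, so it corresponds to a closed set $Y_M\subseteq X_M$. The closed sets of the \emph{logic topology} on $X/E$ are the images of such sets $Y$. It is thus the quotient topology for the map $X_M\to X/E$, $p\mapsto[p]$.

\begin{dfn}[\cite{Rz18a}]
\label{dfn:worb}
The relation $E$ is \emph{orbital} if its classes are the orbits of a subgroup of $\Aut(\fC)$. It is \emph{weakly orbital by type-definable} if there are a subgroup $\Gamma\leq\Aut(\fC)$ and a type-definable set $\tilde X\subseteq X$ such that
\begin{equation}
\label{eq:worb}\tag{$*$}
x_1\Er x_2\iff(\exists c\in\tilde X)(\exists\gamma\in\Gamma)\ \ (x_1,x_2)\equiv(c,\gamma c)
\end{equation}
for all $x_1,x_2\in X$.\fin
\end{dfn}

(In \cite{Rz18a} the right-hand side reads: $\sigma x_1=\gamma\sigma x_2\in\tilde X$ for some $\sigma\in\Aut(\fC)$ and $\gamma\in\Gamma$. To translate, put $c=\sigma x_1$ and invert $\gamma$.)

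\begin{rem}
\label{rem:examples}
A relation satisfying \eqref{eq:worb} refines $\equiv$, so it is a strong type. An orbital $E$ satisfies \eqref{eq:worb} with $\tilde X=X$. If $X$ is the set of realisations of a complete type over $\emptyset$, then every $E$ satisfies \eqref{eq:worb}: take $\tilde X=\{c\}$ for any $c\in X$, and let $\Gamma$ be the setwise stabiliser of $[c]_E$.\fin
\end{rem}

\subsection{Descriptive set theory}
Whenever we speak of smoothness, $T$ and $M$ are countable and $X$ consists of countable tuples, so that $X_M$ is compact and metrisable. Our proofs work for every choice of such an $M$.

\begin{dfn}
Let $Y\subseteq X$ be a type-definable union of $E$-classes, for instance $Y=X$. Then $E\restr_Y$ is \emph{smooth} if there is a Borel function $g\colon Y_M\to\bR$ such that $g(p)=g(q)\iff[p]=[q]$.\fin
\end{dfn}

\begin{fct}
\label{fct:top}
Let $K$ be a nonempty compact Hausdorff space.
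\begin{enumerate}
\item\label{it:baire} Comeagre subsets of $K$ are nonempty. If $B\subseteq K$ is Borel and not meagre, then $U\setminus B$ is meagre for some nonempty open $U$ \cite[8.4, 8.22]{Ke95}.
\item\label{it:quotient} The quotient of $K$ by a closed equivalence relation is compact Hausdorff, and it is metrisable if $K$ is \cite[3.2.11, 4.4.15]{En89}.\fin
\end{enumerate}
\end{fct}

\subsection{Flows and ultrafilters}
Let $H$ be a discrete group. A \emph{flow} is a nonempty compact Hausdorff space on which $H$ acts by homeomorphisms. A \emph{morphism} of flows is a continuous $H$-equivariant map. A flow is \emph{minimal} if it has no proper nonempty closed $H$-invariant subset. By Zorn's lemma, every flow has a minimal subflow.

The space $\beta H\supseteq H$ of ultrafilters on $H$ is a flow under left translation. For a point $p$ of a flow $K$ and $u\in\beta H$, put $up=\lim_{h\to u}hp$. Taking $K=\beta H$ defines a product on $\beta H$.

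\begin{fct}
\label{fct:beta}
Let $K$ be a flow, $p\in K$, and $u,v\in\beta H$.
\begin{enumerate}
\item\label{it:orbit} The map $w\mapsto wp$ is a morphism from $\beta H$ onto $\overline{Hp}$.
\item\label{it:commute} If $\pi\colon K\to K'$ is a morphism, then $\pi(up)=u\pi(p)$.
\item\label{it:assoc} $(uv)p=u(vp)$. In particular, $\beta H$ is a semigroup acting on $K$.
\end{enumerate}
\end{fct}
\begin{proof}
The map in \eqref{it:orbit} is the continuous extension of the equivariant map $h\mapsto hp$. Continuous maps preserve limits, which gives \eqref{it:commute}. For \eqref{it:assoc}, apply \eqref{it:commute} to the morphism in \eqref{it:orbit}.
\end{proof}

\section{An abstract fixed point principle}
\label{sec:abstract}

This section involves no model theory, and $H$ is any discrete group. Both parts of the following lemma are classical: they are the topological zero-one law (cf.\ \cite[8.46]{Ke95}) and the semi-openness of morphisms of minimal flows (cf.\ \cite{Au88}).

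\begin{lem}
\label{lem:category}
Let $L$ be a minimal flow.
\begin{enumerate}
\item\label{it:zeroone} Every $H$-invariant Borel function $f\colon L\to\bR$ is constant on a comeagre set.
\item\label{it:semiopen} If $\rho\colon L\to L$ is a morphism and $C\subseteq L$ is comeagre, then $\rho^{-1}[C]$ is comeagre.
\end{enumerate}
\end{lem}
\begin{proof}
By minimality and compactness, $L$ is covered by finitely many translates of any nonempty open set.

\eqref{it:zeroone} Let $B$ be an $H$-invariant Borel set which is not meagre. Take a nonempty open $U$ with $U\setminus B$ meagre. Each set $hU\setminus B=h(U\setminus B)$ is meagre, so $B$ is comeagre. Hence for each rational $r$, one of the sets $\{f<r\}$ and $\{f\geq r\}$ is comeagre. On the intersection of these countably many comeagre sets, $f$ is constant.

\eqref{it:semiopen} It suffices to show that if $D$ is dense and open, then $\rho^{-1}[D]$ meets every nonempty open $U$. Choose a closed $F\subseteq U$ with nonempty interior. Finitely many translates of $F$ cover $L$, and $\rho$ is onto by minimality, so finitely many translates of the closed set $\rho[F]$ cover $L$. Thus $\rho[F]$ has nonempty interior, and so it meets $D$.
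\end{proof}

The next proposition is the core of the proof. The set $Q$ in it carries no topology.

\begin{prop}
\label{prop:fixed}
Suppose the semigroup $\beta H$ acts on a set $Q$ by injective maps, and $\alpha\in Q$ is fixed by $H$. Suppose there are a map $\delta\colon\beta H\to Q$ and a Borel function $f\colon\beta H\to\bR$ such that for all $u,v\in\beta H$,
\[
u\,\delta(u)=\alpha\qquad\text{and}\qquad f(u)=f(v)\iff\delta(u)=\delta(v).
\]
Then $\alpha$ is fixed by $\beta H$.
\end{prop}
\begin{proof}
For $h\in H$ we have $(hu)\delta(u)=h\alpha=\alpha=(hu)\delta(hu)$, so $\delta(hu)=\delta(u)$ by injectivity. Hence $f$ is $H$-invariant. Let $L$ be a minimal subflow of $\beta H$. By Lemma~\ref{lem:category}\eqref{it:zeroone}, $\delta$ has a constant value $\xi$ on a comeagre subset $C$ of $L$. Thus
\[
w\xi=\alpha\quad\text{for all }w\in C.
\]

Fix $v\in C$, and let $s\in\beta H$ be arbitrary. By Fact~\ref{fct:beta}, the map $u\mapsto u(sv)=(us)v$ is a morphism from $L$ to $\overline{Hv}=L$. By Lemma~\ref{lem:category}\eqref{it:semiopen} and Fact~\ref{fct:top}\eqref{it:baire}, there is some $u\in C$ with $usv\in C$. Then
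\[
u(s\alpha)=(usv)\xi=\alpha=u\xi,
\]
so $s\alpha=\xi$ by injectivity. This holds for every $s$, and taking for $s$ the identity of $H$ shows that $\xi=\alpha$.
\end{proof}

\section{Strong types and automorphism groups}
\label{sec:aut}

\subsection{Preparatory lemmas}
Let $H$ be any subgroup of $\Aut(\fC)$, regarded as a discrete group. The space of complete types over $\fC$ in a given tuple of variables is a flow, in which $h\tp(c/\fC)=\tp(hc/\fC)$. Restriction to a subtuple of the variables is a morphism. So is restriction to $\emptyset$, where $H$ acts trivially on types over $\emptyset$. By Fact~\ref{fct:beta}\eqref{it:commute}, applying $u\in\beta H$ to a global type therefore commutes with passing to subtuples, and does not change the type over $\emptyset$.

\begin{lem}
\label{lem:action}
The formula $u[p]=[up]$, for $p\in X_\fC$, defines an action of $\beta H$ on $X/E$ by injective maps, extending the natural action of $H$.
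\end{lem}
\begin{proof}
Given $p,q\in X_\fC$, extend $p(x)\cup q(y)$ to a complete global type $r(x,y)$. Then $ur$ extends $(up)(x)\cup(uq)(y)$ and agrees with $r$ over $\emptyset$. So if $(b,c)\models r\restr_M$ and $(b',c')\models(ur)\restr_M$, then $(b,c)\equiv(b',c')$. By invariance of $E$,
\[
[p]=[q]\iff b\Er c\iff b'\Er c'\iff[up]=[uq].
\]
Every class $[b]_E$ equals $[\tp(b/\fC)]$, so $u$ induces a well-defined injection of $X/E$ into itself, which is the natural one if $u\in H$. This is an action by Fact~\ref{fct:beta}\eqref{it:assoc}.
\end{proof}

\begin{lem}
\label{lem:inverse}
Let $a\in X$, and let $d\colon\beta H\to X_M$ be the continuous map
\[
d(u)=\lim_{h\to u}\tp(h^{-1}a/M).
\]
Then $u[d(u)]=[a]_E$ for every $u\in\beta H$.
\end{lem}
\begin{proof}
Let $b\models d(u)$. Let $(m',b')$ realise the restriction of $u\tp(m,b/\fC)$ to a model containing $a$. Then $[b']_E=u[b]_E$ and $(m',b')\equiv(m,b)$. For every formula $\varphi$ without parameters,
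\begin{align*}
\models\varphi(m',a)
&\iff\{h\in H:{}\models\varphi(hm,a)\}\in u\\
&\iff\{h\in H:{}\models\varphi(m,h^{-1}a)\}\in u
\iff{}\models\varphi(m,b).
\end{align*}
Hence $(m',a)\equiv(m,b)\equiv(m',b')$. So $a$ and $b'$ have the same type over the model enumerated by $m'$, and $[a]_E=[b']_E=u[d(u)]$.
\end{proof}

\subsection{Results}
We first show that smoothness makes each class type-definable. Weak orbitality plays no part in this step.

\begin{thm}
\label{thm:local}
Assume that $T$ is countable, $X$ consists of countable tuples, and $E$ is a strong type. Let $Y\subseteq X$ be a type-definable union of $E$-classes such that $E\restr_Y$ is smooth. Then every $E$-class contained in $Y$ is type-definable.
\end{thm}
\begin{proof}
Let $a\in Y$ and $\alpha=[a]_E$, and let $H\leq\Aut(\fC)$ be the setwise stabiliser of $\alpha$. Since $E$ is invariant and refines $\equiv$, we have $\alpha=Ha$.

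Let $g\colon Y_M\to\bR$ witness smoothness. The map $d$ of Lemma~\ref{lem:inverse} takes values in $Y_M$, because $Y_M$ is closed and $Ha\subseteq Y$. By Lemmas~\ref{lem:action} and~\ref{lem:inverse}, Proposition~\ref{prop:fixed} applies with $Q=X/E$, $\delta(u)=[d(u)]$ and $f=g\circ d$. So $u\alpha=\alpha$ for all $u\in\beta H$.

Now consider
\[
F=\{(u\tp(a/\fC))\restr_M:u\in\beta H\}\subseteq X_M.
\]
It is a continuous image of $\beta H$, and hence closed. Every realisation of a type in $F$ lies in a class $u\alpha=\alpha$. Conversely, every element $ha$ of $\alpha$ realises a type in $F$. So $\alpha$ is type-definable over $M$.
\end{proof}

The step from the classes to the relation needs neither smoothness nor countability.

\begin{thm}
\label{thm:global}
If $E$ is weakly orbital by type-definable and all its classes are type-definable, then $E$ is type-definable.
\end{thm}
\begin{proof}
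Take $\Gamma$ and $\tilde X$ as in \eqref{eq:worb}, and put
\[
Z=\bigcap_{c\in\tilde X}\{n:(\exists y\in[c]_E)\ (n,y)\equiv(m,c)\}.
\]
Each class $[c]_E$ is type-definable over $M$, and for fixed $c$ the condition $(n,y)\equiv(m,c)$ is a type over $\emptyset$. So $Z$ is type-definable over $M$, by Fact~\ref{fct:basic}\eqref{it:closure}. It contains $\gamma m$ for every $\gamma\in\Gamma$, as witnessed by $y=\gamma c$.

We claim that $x_1\Er x_2$ is equivalent to the type-definable condition
\[
(\exists c\in\tilde X)(\exists c'\in X)(\exists n\in Z)\ \ (x_1,x_2)\equiv(c,c')\ \land\ (n,c')\equiv(m,c).
\]
If $x_1\Er x_2$, take $c$ and $\gamma$ from \eqref{eq:worb}, and put $c'=\gamma c$ and $n=\gamma m$. Conversely, let $c,c',n$ witness the condition. Since $n\in Z$, there is $y\in[c]_E$ with $(n,y)\equiv(m,c)\equiv(n,c')$. Then $y$ and $c'$ have the same type over the model enumerated by $n$. So $c\Er y\Er c'$, and $x_1\Er x_2$ by invariance.
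\end{proof}

We can now prove the full form of the Main Theorem. Conditions \eqref{c:tdf}--\eqref{c:types} are those of \cite[Corollary 4.10]{Rz18a}, and \eqref{c:local} is the strengthening in \cite[Remark 4.11]{Rz18a}.

\begin{cor}
\label{cor:main}
Let $T$ be countable, and let $E$ be a bounded invariant equivalence relation on a $\emptyset$-type-definable subset $X$ of a countable product of sorts. If $E$ is weakly orbital by type-definable (in particular, if it is orbital), then the following are equivalent:
\begin{enumerate}
\item\label{c:tdf} $E$ is type-definable;
\item\label{c:classes} all $E$-classes are type-definable;
\item\label{c:smooth} $E$ is smooth;
\item\label{c:T2} the logic topology on $X/E$ is Hausdorff;
\item\label{c:types} $E\restr_{p(\fC)}$ is type-definable for every $p\in X_\emptyset$;
\item\label{c:local} $E\restr_Y$ is smooth for some type-definable union $Y$ of $E$-classes with $\Aut(\fC)\cdot Y=X$.
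\end{enumerate}
\end{cor}
\begin{proof}
Assume \eqref{c:tdf}. Then \eqref{c:types} is clear. Since $E$ is invariant, it is type-definable over $M$, so the types over $M$ of pairs in $E$ form a compact set. The relation $[p]=[q]$ on $X_M$ is a continuous image of this set, and hence closed. By Fact~\ref{fct:top}\eqref{it:quotient}, $X/E$ is compact and metrisable, which gives \eqref{c:T2}. If $(U_i)_{i<\omega}$ is a base of $X/E$, then $g(p)=\sum_{i:[p]\in U_i}3^{-i}$ witnesses \eqref{c:smooth}. In turn, \eqref{c:smooth} gives \eqref{c:local} with $Y=X$.

Each of \eqref{c:T2}, \eqref{c:types} and \eqref{c:local} implies \eqref{c:classes}. For \eqref{c:T2}, this is because points of $X/E$ are closed. For \eqref{c:types}, it is because $E$ refines $\equiv$. For \eqref{c:local}, every class is the image under an automorphism of a class contained in $Y$, so Theorem~\ref{thm:local} applies.

Finally, \eqref{c:classes} implies \eqref{c:tdf} by Theorem~\ref{thm:global}.
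\end{proof}

\begin{rem}
By Remark~\ref{rem:examples}, the corollary applies to every bounded invariant equivalence relation on $X=p(\fC)$ with $p\in S(\emptyset)$. This yields Fact~\ref{fct:KPR}. Through \eqref{c:local} it also yields the sharper form proved in \cite{KPR18}, where smoothness is assumed only on some nonempty type-definable union of classes.\fin
\end{rem}

\section{Further problems}

The compact groups of \cite{KPR18} and \cite{KR20} give information beyond the Main Theorem, which we have not tried to recover. For example, they are used to show that a Borel strong type in the setting of Fact~\ref{fct:KPR} either is relatively definable or has $2^{\aleph_0}$ classes.

\begin{qu}
Does this dichotomy also have a short proof by Baire category in a minimal subflow of $\beta H$, for a suitable group $H$?\fin
\end{qu}

\end{document}
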